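\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\title{\bf Blind Deconvolution at Optimal Sample Complexity\\ without Incoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a filter with $K$ taps and of a signal from a random $N$-dimensional subspace, given their circular convolution of length $L$. Existing guarantees for efficient algorithms require $L$ to exceed $K+N$ by logarithmic factors, and also by a factor that measures the coherence of the filter. We show that exact recovery needs neither. If $L\ge C(K+N)$, then with probability at least $1-e^{-cL}$ a trimmed Gauss--Newton method converges geometrically for all filters and all signals simultaneously. It finds the signal in nearly linear time, and it is stable under adversarial noise, with a constant determined by the median of the filter's spectrum. For Gaussian noise, a second algorithm removes all logarithmic factors from both the sample size and the error bound in the theorem of Li, Ling, Strohmer, and Wei.
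\end{abstract}

\section{Introduction}

A coded signal passes through an unknown filter, and only the output is recorded. How long must the record be before an efficient algorithm can separate the two, and for which filters is this possible? We study these questions in the subspace model of blind deconvolution \cite{ARR,LLSW}. The filter has $K$ taps, the signal lies in a known Gaussian subspace of dimension $N$, and $L$ samples are observed.

The unknowns have $K+N-1$ degrees of freedom. The efficient methods analyzed so far need more samples than this, in two respects. They lose several powers of $\log L$. They also lose a factor $\mu_h^2\in[1,K]$, the peak-to-average ratio of the filter's power spectrum. For a strongly peaked spectrum and $K=N$, their guarantees begin only at $L\gtrsim K^2$.

In this paper we remove both losses. With $L\ge C(K+N)$ samples, one draw of the subspace allows fast and exact recovery of every filter and every signal. The shape of the spectrum enters only through the sensitivity to noise, where some dependence on it is unavoidable.

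\subsection{State of the art}

Ahmed, Recht, and Romberg \cite{ARR} introduced the model and proved that nuclear norm minimization succeeds when $L\gtrsim\max\{K,\mu_h^2N\}\log^3L$; see also \cite{JKS}. The behavior of that program under adversarial noise is studied in \cite{KS,KKS}, again under an incoherence assumption and with logarithmic oversampling.

Our point of departure is the work of Li, Ling, Strohmer, and Wei \cite{LLSW}. For Gaussian noise of relative level $\sigma$, they show that regularized gradient descent converges when
\begin{equation}\label{eq:old}
L\ge C_\gamma(\mu_h^2+\sigma^2)\max\{K,N\}\log^2L,
\end{equation}
with failure probability $O(L^{-\gamma}+e^{-(K+N)})$. The limiting relative error is of order $\sigma\sqrt{\max\{K,N\}\log(L)/L}$, and the bound on the number of iterations grows like $(K+N)\log^2L$. Huang and Hand \cite{HH} obtain the same guarantees for a Riemannian method. For $K=N$, Ma, Wang, Chi, and Chen \cite{MWCC} prove a dimension-free rate for plain gradient descent when $L\gtrsim\mu_h^2K\log^9L$. At that sample size, Chen, Fan, Wang, and Yan \cite{CFWY} show that convex and nonconvex methods are minimax optimal up to logarithmic factors. They remark that their technique is unlikely to remove the logarithms.

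A linear number of samples is known to suffice in two other settings. Kech and Krahmer \cite{KK} show that $L\ge2(K+N)-4$ is necessary for all pairs to be identifiable, and sufficient for generic subspaces, but they give no algorithm. Charisopoulos, Davis, D\'iaz, and Drusvyatskiy \cite{CDDD} give an efficient method with $O(K+N)$ samples when \emph{both} subspaces are Gaussian. There the spectrum of each fixed filter is automatically spread out, and the case of a short filter is not covered. We know of no earlier efficient method for the present model that is proved to work with $O(K+N)$ samples, even for a perfectly flat spectrum.

Several of our ingredients are borrowed. The plan of an initial guess followed by local refinement is that of \cite{CLS,LLSW}. Our initial guess applies the cross-relation idea of multichannel identification \cite{XLTK} to adjacent frequencies of a single channel. Eliminating one unknown by least squares is variable projection \cite{GP}, and trimming residuals at a quantile appears in \cite{ZCL}. The analysis uses the small-ball method \cite{Men}, a classical weak-type inequality for logarithmic derivatives \cite{MF,Loo}, and Barvinok's method of tensor powers \cite{Bar}.

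\subsection{Organization of the paper}

Section~\ref{s:setup} fixes the model. Section~\ref{s:algo} presents the algorithms and the main results. Section~\ref{s:proof} proves the uniform recovery theorem, and Section~\ref{s:gauss} treats Gaussian noise. The Appendix lists the standard probabilistic tools that we use.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle a,b\rangle=a^*b$, and $\odot$ for the entrywise product. The $j$-th largest modulus among the entries of $a$ is $|a|_{(j)}$. We set $\ph(a)=a/|a|$ entrywise, with $\ph(0)=0$. The $l$-th row of $A$ is $A_l$, and $A_T$ consists of the rows indexed by $T$. The angle $\angle(a,b)\in[0,\pi/2]$ between two complex lines satisfies the triangle inequality. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Problem setup}\label{s:setup}

In the Fourier domain, the model of \cite{ARR,LLSW} reads
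\begin{equation}\label{eq:model}
y=(Bh_0)\odot(Ax_0)+e\in\CC^L,
\end{equation}
where $h_0\in\CC^K$ and $x_0\in\CC^N$ are unknown and nonzero, and $N\ge2$. The matrix $A\in\CC^{L\times N}$ has independent standard complex Gaussian entries. The matrix $B$ consists of the first $K$ columns of the unitary DFT matrix:
\[
B_{lj}=L^{-1/2}\omega_l^{\,j-1},\qquad \omega_l=e^{-2\pi\mathrm i(l-1)/L}.
\]
Our $A$ and $x_0$ are the complex conjugates of those in \cite{LLSW}. Because of the scaling ambiguity, the object to be recovered is $h_0x_0^\top$. Its norm is $d_0=\|h_0\|\|x_0\|$, and we normalize $\|x_0\|=1$ unless stated otherwise.

Write $\beta=Bh_0$. Then $\beta_l=p(\omega_l)$ for a nonzero polynomial $p$ of degree less than $K$. We measure the peak and the median of the spectrum by
\[
\mu_h=\frac{\sqrt L\,\|\beta\|_\infty}{\|h_0\|},\qquad
\nu_h=\frac{\sqrt L\,|\beta|_{(\lceil L/2\rceil)}}{\|h_0\|}.
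\]
We have $1\le\mu_h^2\le K$. Since $p$ has fewer than $K$ zeros, $\nu_h>0$ for \emph{every} filter once $L\ge2K$. The effective noise level is
\[
\eta=\frac{\|e\|}{\nu_hd_0}.
\]

\section{Algorithms and main results}\label{s:algo}

\subsection{Key ideas}

\noindent{\bf Observation 1 -- Rows can be rescaled.}
Without noise, dividing the $l$-th equation by $|y_l|$ loses no information and flattens the spectrum. To avoid amplifying noise we cap these weights:
\begin{equation}\label{eq:weights}
\lambda=|y|_{(\lceil L/3\rceil)},\qquad w_l=\frac1{\max\{|y_l|,\lambda\}}.
\end{equation}
This does not yet give an incoherent problem. Indeed, $w_l|\beta_l|$ may be arbitrarily large at rows where $(Ax_0)_l$ is close to zero.

\medskip\noindent{\bf Observation 2 -- The filter is locally simple.}
Let $\JJ_k$ be the family of the $\lfloor L/k\rfloor$ blocks $\{1,\dots,k\},\{k+1,\dots,2k\},\dots$. On all but $O(K/r)$ of these blocks, $p$ agrees with a polynomial of degree less than $r$ up to a \emph{relative} error $2^{1-r}$. This holds however widely $|p|$ varies around the circle. We can therefore eliminate the filter separately on each block.

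\medskip\noindent{\bf Observation 3 -- Blocks confine the damage.}
Suppose that the current estimate $v$ has error $\delta$, and ignore the rows where $(Av)_l$ is small. Only $O(\delta^2L)$ of the other rows can have $(Ax_0)_l$ close to zero, and each of them spoils just its own block. Blocks of length $O(\log(1/\delta))$ suffice for Observation~2. Hence the spoiled blocks form a small fraction, and trimming controls their effect.

\subsection{The algorithms}

Algorithm~\ref{alg:init} exploits $\beta_l\approx\beta_{l+1}$. Algorithm~\ref{alg:gn} linearizes the identity $y_l/(Ax_0)_l=p(\omega_l)$, valid for $e=0$, around the current estimate. The integers $\kappa$ and $r_0$ are absolute constants, fixed in Section~\ref{s:proof}. Neither algorithm needs information about $h_0$ or $e$. If $\lambda=0$, let all $v_t$ be an arbitrary unit vector.

\begin{algorithm}[ht]
\caption{Initialization from adjacent frequencies}\label{alg:init}
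\begin{algorithmic}[1]
\State Form the matrix $Q$ with one row $Q_J=\min\{w_l,w_{l+1}\}\,(y_{l+1}A_l-y_lA_{l+1})$ for each pair $J=\{l,l+1\}\in\JJ_2$.
\State Output a unit vector $v_0$ that minimizes $\|Qv\|$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Trimmed blockwise Gauss--Newton iteration}\label{alg:gn}
\begin{algorithmic}[1]
\For{$t=0,1,2,\dots$}
\State Set $r=\min\{K,r_0+t\}$, $k=\kappa r$, $g=Av_t$, and $S=\{l:|g_l|\ge1/5\}$.
\State For $J\in\JJ_k$, let $\Pi_J$ be the orthogonal projector of $\CC^{J\cap S}$ onto the orthogonal complement of $\{(w_lq(\omega_l))_{l\in J\cap S}:\deg q<r\}$. Define
\[
f_J=\Pi_J\Big(\frac{w_ly_l}{g_l}\Big)_{l\in J\cap S},\qquad
M_Jz=\Pi_J\Big(\frac{w_ly_l(Az)_l}{g_l^2}\Big)_{l\in J\cap S}.
\]
\State Discard the $\lfloor|\JJ_k|/20\rfloor$ blocks with the largest $\|f_J\|$, and call the rest $\RR$.
\State Let $\hat z$ minimize $\sum_{J\in\RR}\|f_J-M_Jz\|^2$ over $z\perp v_t$. Compute any $z\perp v_t$ with $\|z-\hat z\|\le\|\hat z\|/16$.
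\State If $\|z\|\le2^{-t}$, set $v_{t+1}=(v_t+z)/\|v_t+z\|$. Otherwise set $v_{t+1}=v_t$.
\EndFor
\State On stopping at time $t$, output $v_t$ and $u_t=\operatorname{argmin}_h\|(Bh)\odot(Av_t)-y\|$.
\end{algorithmic}
\end{algorithm}

When the noise is random and $L\gg K+N$, one can also average it out. Algorithm~\ref{alg:gauss} does this. It has a single parameter $n$. A superscript $(i)$ denotes restriction to the rows $l\equiv i\pmod4$.

\begin{algorithm}[ht]
\caption{Variable projection for Gaussian noise}\label{alg:gauss}
\begin{algorithmic}[1]
\State Let $v_0$ be a leading right singular vector of $(B^{(1)})^\top\diag(\overline{\ph y^{(1)}})A^{(1)}$.
\State Set $\tilde u=(B^{(2)})^*\big(y^{(2)}\odot\overline{\ph(A^{(2)}v_0)}\big)$.
\State Obtain $\psi$ by projecting each entry of $B^{(3)}\tilde u/\|\tilde u\|$ onto the disc $\{|\zeta|\le n^{-1/2}\}$.
\State Let $P_v$ be the orthogonal projector onto the range of $\diag(A^{(3)}v)B^{(3)}$. For $t\ge0$, let $v_{t+1}$ be the normalization of
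\[
\langle\psi\odot A^{(3)}v_t,\,y^{(3)}\rangle\,v_t+(A^{(3)})^*\big(\bar\psi\odot(I-P_{v_t})y^{(3)}\big).
\]
\State On stopping at time $t$, output $v_t$ and $u_t=\operatorname{argmin}_h\|(B^{(4)}h)\odot(A^{(4)}v_t)-y^{(4)}\|$.
\end{algorithmic}
\end{algorithm}

\subsection{Main results}

\begin{theorem}\label{thm:init}
For every $\delta\in(0,1)$ there are $C_\delta,c_\delta>0$ such that the following holds with probability at least $1-e^{-c_\delta L}$ when $L\ge C_\delta(K+N)$. For all $h_0,x_0,e$ with $\eta\le c_\delta$, Algorithm~\ref{alg:init} returns $v_0$ with $\sin\angle(v_0,x_0)\le\delta$.
\end{theorem}

The next theorem is our main result. It makes no assumption on the filter.

\begin{theorem}\label{thm:main}
Let $L\ge C(K+N)$. With probability at least $1-e^{-cL}$ over $A$, the following holds simultaneously for all nonzero $h_0$ and $x_0$, all $e\in\CC^L$, and all $t\ge0$. Algorithm~\ref{alg:gn}, started from Algorithm~\ref{alg:init}, satisfies
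\begin{equation}\label{eq:main}
\sin\angle(v_t,x_0)\le2^{-t}+C\,\frac{\|e\|}{\nu_hd_0}.
\end{equation}
Moreover, with $\chi(v)=\max\{1,\|(\diag(Av)B)^\dagger\|\}$,
\begin{equation}\label{eq:main2}
\|u_tv_t^\top-h_0x_0^\top\|_F\le C\chi(v_t)\big(\mu_hd_0\sin\angle(v_t,x_0)+\|e\|\big),
\end{equation}
and $\chi(v)\le\sqrt L\,C^K$ for every unit vector $v$. In particular, if $e=0$, then $u_tv_t^\top$ converges to $h_0x_0^\top$ at the rate $2^{-t}$.
\end{theorem}

Our last theorem concerns the noise model of \cite{LLSW}.

\begin{theorem}\label{thm:gauss}
There is an absolute constant $C_1$ with the following property. Fix $h_0$, $x_0$, and an integer $m\ge K+N$. Let $e$ be independent of $A$, with independent centered complex Gaussian entries of variance $\sigma^2d_0^2/L$. Assume that
\[
L\ge C_1(\mu_h^2+\sigma^2)\,m,
\]
and run Algorithm~\ref{alg:gauss} with $n=C_1m$. With probability at least $1-e^{-m}$,
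\begin{equation}\label{eq:g1}
\sin\angle(v_t,x_0)\le2^{-t}+C\sigma\sqrt{m/L}\qquad\text{for all }t\ge0.
\end{equation}
For each fixed $t$, with probability at least $1-2e^{-m}-e^{-L/K}$,
\begin{equation}\label{eq:g2}
\|u_tv_t^\top-h_0x_0^\top\|_F\le Cd_0\big(2^{-t}+\sigma\sqrt{m/L}\big).
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The sample size in Theorem~\ref{thm:main} is optimal up to the constant, by the lower bound $2(K+N)-4$ of \cite{KK}.

\item Computing $v_t$ in Theorem~\ref{thm:main} takes $O(LN(t+\log N)+Lt^3)$ arithmetic operations, while reading $A$ takes $LN$. Indeed, $v_0$ is needed only to constant accuracy, and Section~\ref{s:init} shows that $Q^*Q$ has a constant relative gap above its least eigenvalue. So $O(\log N)$ shifted power iterations from a random start suffice. The projectors $\Pi_J$ cost $O(Lr^2)$ in total per iteration. Until the noise level is reached, the problem in line~5 has bounded condition number, so $O(1)$ gradient steps solve it. After that, the proof allows $z\perp v_t$ to be arbitrary. Computing $u_t$, or applying $P_v$, amounts to a Toeplitz system and costs a further $O(LN+L\log L+K^2)$.

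\item The noise term must depend on the spectrum. Choose a unit vector $z\perp x_0$ such that $Az$ vanishes on the $N-2$ rows where $|\beta_l|$ is largest. If $\|A\|^2\le2L$, the signals $x_0$ and $x_0+sz$ give data at distance at most $s\sqrt{2L}\,|\beta|_{(N-1)}$. So every method has worst-case error at least
\[
c\min\Big\{1,\frac{\|e\|}{\sqrt L\,|\beta|_{(N-1)}}\Big\}.
\]
The noise term in \eqref{eq:main} is the same ratio with $\lceil L/2\rceil$ in place of $N-1$. For example, let $K=N$, $L\asymp K$, and $p(\zeta)=(1+\zeta)^{K-1}$. Then $|\beta|_{(N-1)}/d_0$ is exponentially small in $K$, so recovery is exponentially ill-conditioned, although it is exact when $e=0$. For a Gaussian filter, in contrast, Markov's inequality gives $\Pr(\nu_h\le s)\le2s^2$.

\item The bound $\sqrt L\,C^K$ on $\chi$ is a worst case over all signals. For a fixed $x_0$, Lemma~\ref{lem:eig} gives $\chi(x_0)\le C\sqrt K$ with probability at least $1-e^{-L/K}$, and $\chi(v_t)\to\chi(x_0)$ when $e=0$.

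\item With $m=K+N$, Theorem~\ref{thm:gauss} has no logarithmic factor. Its error has the order of the Cram\'er--Rao bounds for the two linear problems in which one unknown is revealed; compare also the minimax lower bound in \cite{CFWY}. With $m=K+N+\lceil\gamma\log L\rceil$, its hypothesis follows from \eqref{eq:old}, its failure probability is then at most $3L^{-\gamma}$, and its error is at most a constant times the bound of \cite{LLSW}.

\item The theorems concern the algorithms above and say nothing new about gradient descent. Theorem~\ref{thm:main} uses the Fourier structure of $B$ in an essential way, and we have not optimized its constants. We also do not determine the best error under Gaussian noise for each individual filter: the gain $\sqrt{m/L}$ is proved only under the hypothesis of Theorem~\ref{thm:gauss}.
\end{enumerate}

\section{Proof of the main theorem}\label{s:proof}

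We first state three conditions and derive Theorem~\ref{thm:main} from them and from Theorem~\ref{thm:init}. The conditions are verified in Sections~\ref{s:approx} and~\ref{s:random}. Theorem~\ref{thm:init} is proved in Section~\ref{s:init}.

\subsection{Three key conditions and the proof of Theorem~\ref{thm:main}}

\begin{condition}[Local approximation]\label{c:approx}
Let $p\ne0$ have degree less than $K$, and let $r\ge1$ and $k\le L$. For all but $CK/r$ of the blocks $J\in\JJ_k$, there is a polynomial $q_J$ of degree less than $r$ with
\[
|q_J(\omega_l)-p(\omega_l)|\le2^{1-r}|p(\omega_l)|\qquad(l\in J).
\]
\end{condition}

\begin{condition}[Restricted norm, with parameter $\eps$]\label{c:norm}
We have $\|A\|^2\le2L$, and $\|A_T\|^2\le C(\sqrt{|T|L}+\eps L)$ for every set $T$ of rows.
\end{condition}

\begin{condition}[Small ball]\label{c:small}
The following holds for all orthonormal $v,z\in\CC^N$.
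\begin{enumerate}
\item[(a)] Let $1\le r\le K$ and $h\in\CC^K$. Let $q\in\CC^L$ be given on each block of $\JJ_{\kappa r}$ by $q_l=q_J(\omega_l)$ with $\deg q_J<r$, and let $q$ vanish outside the blocks. Then at most $L/20$ rows satisfy
\[
|(Bh)_l(Az)_l-q_l(Av)_l|<\tfrac15|(Bh)_l|.
\]
\item[(b)] At most $L/40$ pairs $\{l,l+1\}\in\JJ_2$ satisfy $|(Av)_{l+1}(Az)_l-(Av)_l(Az)_{l+1}|<\frac15$.
\end{enumerate}
\end{condition}

Condition~\ref{c:approx} always holds. For a suitable absolute constant $\kappa$, the other two hold with probability at least $1-e^{-c_\eps L}$ when $L\ge C_\eps(K+N)$; see Lemma~\ref{lem:cond}. Taking $q=0$ and $h=(1,0,\dots,0)^\top$ in (a), and using $\|A\|^2\le2L$, we get for every unit vector $v$
\begin{equation}\label{eq:counts}
\#\{l:|(Av)_l|<\tfrac15\}\le L/20,\qquad\#\{l:|(Av)_l|>10\}\le L/50.
\end{equation}

It is convenient to measure the noise by $\eta_*=\|e\|/(\sqrt L\lambda)$, so that $\sum_lw_l^2|e_l|^2\le\eta_*^2L$.

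\begin{lemma}\label{lem:eta}
Assume \eqref{eq:counts}. If $\eta\le1/40$, then $\lambda>0$ and $\eta_*\le10\eta$.
\end{lemma}

\begin{proof}
Let $b=|\beta|_{(\lceil L/2\rceil)}$, so that $\|e\|=\eta\sqrt L\,b$. At most $100\eta^2L\le L/16$ rows have $|e_l|>b/10$. Hence at least $L/2-L/20-L/16>L/3$ rows have $|y_l|\ge b/5-b/10$. Thus $\lambda\ge b/10$.
\end{proof}

The core of the proof is that one step halves the error.

\begin{lemma}\label{lem:step}
There is an absolute constant $\theta\in(0,10^{-3})$ with the following property. Assume the three conditions with $\eps\le\theta^2$, and let $K\le\theta^4L$. Let $v$ be a unit vector with $\tan\angle(v,x_0)\le\delta$, and suppose that
\begin{equation}\label{eq:stephyp}
\eta_*\le\theta\delta,\qquad r\delta^2\le\theta^6,\qquad\text{and either }\ 2^{1-r}\le\theta\delta\ \text{ or }\ r=K.
\end{equation}
Then lines 2--5 of Algorithm~\ref{alg:gn}, applied to $v$ with this $r$, give $z$ with $\|z\|\le2\delta$ and $\tan\angle(v+z,x_0)\le\delta/2$.
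\end{lemma}

\begin{proof}
The constants below do not depend on $\theta$. We take $\theta$ so small that $k=\kappa r\le L/100$. Rescale $(h_0,x_0)$, keeping $y$ fixed, so that $x_0=v+z_0$ with $z_0\perp v$ and $\|z_0\|\le\delta$. For $l\in S$ put $\rho_l=(Az_0)_l/g_l$. Then
\begin{equation}\label{eq:rho}
y_l=\beta_lg_l(1+\rho_l)+e_l,\qquad\#\{l\in S:|\rho_l|>\theta\}\le50\delta^2L/\theta^2.
\end{equation}
Since $w_l|y_l|\le1$, we also have $\|M_Jz\|\le25\|A_Jz\|$ for all $z$.

\paragraph{Step 1: a lower bound.} We claim that
\begin{equation}\label{eq:lower}
\sum_{J\in\RR}\|M_Jz\|^2\ge cL\|z\|^2\qquad(z\perp v).
\end{equation}
Let $\|z\|=1$. By the definition of $\Pi_J$, there is a vector $q$ as in Condition~\ref{c:small}(a) such that the left side equals
\[
\sum_{J\in\RR}\sum_{l\in J\cap S}w_l^2\,\big|y_l(Az)_l/g_l^2-q_l\big|^2.
\]
At least $L/3$ rows have $|y_l|\ge\lambda$. From these we remove the rows
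\begin{itemize}
\item outside the blocks of $\RR$ (at most $L/100+L/20$);
\item with $|g_l|<1/5$, $|g_l|>10$, or $|(Az)_l|>10$ (at most $L/20+L/25$);
\item counted in Condition~\ref{c:small}(a) for $h=h_0$ (at most $L/20$);
\item with $|\rho_l|>\theta$ or $|e_l|>\theta\lambda$ (at most $51\theta^4L$).
\end{itemize}
At least $L/8$ rows remain. On each of them $w_l|y_l|=1$ and $\beta_l\ne0$, and $y_l=\beta_lg_l(1+\xi_l)$ with $|\xi_l|\le4\theta\le1/100$. Therefore
\[
w_l\Big|\frac{y_l(Az)_l}{g_l^2}-q_l\Big|
=\frac{|(1+\xi_l)(Az)_l-g_lq_l/\beta_l|}{|g_l|^2|1+\xi_l|}
\ge\frac{1/5-1/10}{101},
\]
which proves \eqref{eq:lower}.

\paragraph{Step 2: clean blocks.} Call a block $J$ \emph{clean} if $|\rho_l|\le\theta$ on $J\cap S$ and there is $q_J$ of degree less than $r$ with $|q_J(\omega_l)-\beta_l|\le\theta\delta|\beta_l|$ on $J$. If $r=K$, the choice $q_J=p$ always meets the second requirement. By \eqref{eq:rho}, the vector $f_J-M_Jz_0$ of a clean block is the image under $\Pi_J$ of the vector with entries
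\[
w_l\Big(\frac{y_l}{g_l}(1-\rho_l)-q_J(\omega_l)\Big)
=w_l\big(\beta_l-q_J(\omega_l)\big)-w_l\beta_l\rho_l^2+\frac{w_le_l(1-\rho_l)}{g_l}.
\]
On a clean block the weights do flatten the spectrum, because
\[
w_l|\beta_l|\le\frac{w_l(|y_l|+|e_l|)}{|g_l|(1-\theta)}\le10(1+w_l|e_l|).
\]
Also $|\rho_l|^2\le5\theta|(Az_0)_l|$ and $|\rho_l|\le1$. So each entry is at most $C(\theta\delta+\theta|(Az_0)_l|+w_l|e_l|)$ in modulus. Summing squares gives the first of the bounds
\begin{equation}\label{eq:clean}
\sum_{J\text{ clean}}\|f_J-M_Jz_0\|^2\le C\theta^2\delta^2L,\qquad
\sum_{J\text{ clean}}\|f_J\|^2\le C\delta^2L.
\end{equation}
The second follows from the first and $\|M_Jz_0\|\le25\|A_Jz_0\|$.

\paragraph{Step 3: the other blocks.} Let $U$ be the number of blocks that are not clean, and let $T$ be their union. By Condition~\ref{c:approx}, \eqref{eq:rho}, and \eqref{eq:stephyp},
\[
|T|=Uk\le C\kappa K+50\kappa r\delta^2L/\theta^2\le C\theta^4L.
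\]
Condition~\ref{c:norm} then gives
\[
\sum_{J\text{ not clean}}\|M_Jz_0\|^2\le625\|A_T\|^2\delta^2\le C\theta^2\delta^2L.
\]
The number $D$ of discarded blocks is at least $L/(80k)$. So $U\le C\theta^4D\le D/2$ for small $\theta$, and at least $D/2$ of the discarded blocks are clean. By \eqref{eq:clean}, one of these has $\|f_J\|^2\le C\delta^2L/D$, and hence so does every block of $\RR$. Consequently
\[
\sum_{J\in\RR\text{ not clean}}\|f_J\|^2\le C\delta^2L\,U/D\le C\theta^4\delta^2L.
\]

\paragraph{Step 4: conclusion.} Steps 2 and 3 show that $\sum_{J\in\RR}\|f_J-M_Jz_0\|^2\le C\theta^2\delta^2L$. The stacked vector $(M_J(\hat z-z_0))_{J\in\RR}$ is an orthogonal projection of $(f_J-M_Jz_0)_{J\in\RR}$. So \eqref{eq:lower} gives $\|\hat z-z_0\|\le C\theta\delta\le\delta/8$ for small $\theta$. The inexact solution $z$ then satisfies $\|z-z_0\|\le\delta/4$. Hence $\|z\|\le2\delta$ and $\sin\angle(v+z,x_0)\le\delta/4$, and the lemma follows.
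\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r_0$ so large that $\delta_0=2^{1-r_0}/\theta$ satisfies $r_0\delta_0^2\le\theta^6$. We work on the event that the three conditions hold with $\eps=\theta^2$ and that Theorem~\ref{thm:init} holds with $\delta=\delta_0/2$. We may assume that $\eta$ is below a small absolute constant, since otherwise \eqref{eq:main} is trivial. Then $\tan\angle(v_0,x_0)\le\delta_0$, and $\eta_*\le10\eta$ by Lemma~\ref{lem:eta}.

Put $\delta_t=2^{-t}\delta_0$. Let $t_*$ be the first $t$ with $\theta\delta_t<\eta_*$, or $t_*=\infty$ if $e=0$. For $t<t_*$, the hypotheses \eqref{eq:stephyp} hold with $\delta=\delta_t$ and $r=\min\{K,r_0+t\}$, because $(r_0+t)4^{-t}\le r_0$ and $2^{1-r_0-t}=\theta\delta_t$. Since $2\delta_t\le2^{-t}$, line~6 accepts the step supplied by Lemma~\ref{lem:step}. By induction, $\tan\angle(v_t,x_0)\le\delta_t$ for all $t\le t_*$. For $j\ge t_*$, step $j$ turns the iterate by an angle of at most $2^{-j}$. So for $t\ge t_*$,
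\[
\angle(v_t,x_0)\le\delta_{t_*}+2^{1-t_*}\le\frac{3\eta_*}{\theta\delta_0}\le C\eta.
\]
This proves \eqref{eq:main}.

Next we bound $\chi(v)$. By \eqref{eq:counts}, at least $19L/20$ nodes $\omega_l$ have $|(Av)_l|\ge1/5$. Select $K$ of them, with cyclically consecutive ones at least $L/(2K)$ grid steps apart. Two selected nodes that are $i\le K/2$ places apart then have distance at least $2i/K$. Each Lagrange basis polynomial for these nodes is therefore bounded on the unit circle by
\[
\frac{K^{K-1}}{\lfloor\frac{K-1}2\rfloor!\,\lceil\frac{K-1}2\rceil!}\le C^K.
\]
Hence $\|h\|\le\sqrt L\|Bh\|_\infty\le\sqrt L\,C^K\|\diag(Av)Bh\|$ for all $h$. This gives injectivity and the bound on $\chi$.

Finally, write $x_0=\alpha v_t+z$ with $z\perp v_t$, so that $\|z\|=\sin\angle(v_t,x_0)$. Then
\begin{equation}\label{eq:ls}
u_t-\alpha h_0=(\diag(Av_t)B)^\dagger(\beta\odot Az+e),\qquad
\|u_tv_t^\top-h_0x_0^\top\|_F\le\|u_t-\alpha h_0\|+d_0\|z\|.
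\end{equation}
Since $\|\beta\odot Az\|\le\sqrt2\mu_hd_0\|z\|$, we obtain \eqref{eq:main2}.
\end{proof}

\subsection{Local approximation}\label{s:approx}

We begin with a classical inequality (cf.\ \cite{MF,Loo}) and include its short proof.

\begin{lemma}\label{lem:weak}
Let $p\ne0$ have degree $j$, and let $a>0$. The subset of the unit circle on which $|p'/p|>a$ has length at most $40j/a$.
\end{lemma}

\begin{proof}
We may assume that $a>3j$. Let $z_i$ be the zeros of $p$, and let $|\zeta|=1$. The term $\zeta/(\zeta-z_i)$ of $\zeta p'/p$ is the conjugate of $(1-\bar z_i\zeta)^{-1}$ if $|z_i|\le1$. It equals $1-(1-\zeta/z_i)^{-1}$ if $|z_i|>1$. So $|p'/p|\le j+|F_1|+|F_2|$, where $F_1,F_2$ are rational, have nonnegative real part in the unit disc, and satisfy $F_1(0)+F_2(0)=j$.

For $F\in\{F_1,F_2\}$, the function $H=F/(F+a/3)$ is rational and bounded in the disc. Its real part is nonnegative, and is at least $1/2$ wherever $|F|\ge a/3$. By the mean value property, the set $\{|F|\ge a/3\}$ has length at most $4\pi H(0)\le12\pi F(0)/a$. Adding the two bounds gives the claim.
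\end{proof}

Let $\ell=2\pi k/L$. The nodes of each block $J\in\JJ_k$ lie on an arc $I_J$ of length $\ell$, and these arcs can be chosen with disjoint interiors. Let $c_J$ be the midpoint of $I_J$, and let $D_J=\{\zeta:|\zeta-c_J|\le2\ell\}$.

\begin{lemma}\label{lem:factor}
Let $p\neq0$ have degree less than $K$, and let $s>0$. For all but $CK/s$ of the blocks $J\in\JJ_k$ there is a factorization $p=p_1p_2$ such that $\deg p_1\le s$, and $p_2$ has no zero in $D_J$ and satisfies $|p_2'/p_2|\le s/\ell$ there.
\end{lemma}

\begin{proof}
Put $s'=s/2017$, and define the local density of zeros
\[
n_J=\sum_i\min\{1,\ell^2/|c_J-z_i|^2\}.
\]
A disc of radius $R\ell$ contains at most $2\pi R+1$ of the points $c_J$. Summing over dyadic $R$ shows that each zero contributes at most $C$ to $\sum_Jn_J$. So at most $CK/s'$ blocks have $n_J>s'$. By Lemma~\ref{lem:weak}, at most $80K/s'$ blocks have $|p'/p|>s'/\ell$ on half of $I_J$ or more. Let $J$ belong to neither family.

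Let $p_1$ be the monic factor that collects the zeros with $|z_i-c_J|<4\ell$. Then $\deg p_1\le16n_J\le16s'$. By Lemma~\ref{lem:weak}, the set where $|p_1'/p_1|>2000s'/\ell$ has length less than $\ell/2$. Hence some $\zeta_*\in I_J$ satisfies $|p_2'/p_2|(\zeta_*)\le2001s'/\ell$. For $\zeta\in D_J$ and each zero $z_i$ of $p_2$ we have $|\zeta-z_i|\ge|c_J-z_i|/2$. Therefore
\[
\Big|\frac{p_2'}{p_2}(\zeta)-\frac{p_2'}{p_2}(\zeta_*)\Big|
\le\sum_{p_2(z_i)=0}\frac{16\ell}{|c_J-z_i|^2}\le\frac{16s'}{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Condition~\ref{c:approx}]
Apply Lemma~\ref{lem:factor} with $s=r/6$. Then $|p_2|\le e^{2s}|p_2(c_J)|$ on $D_J$. Also $|p_2|\ge e^{-s/2}|p_2(c_J)|$ on $I_J$, whose points lie within $\ell/2$ of $c_J$. Let $\tilde p_2$ be the Taylor polynomial of $p_2$ at $c_J$ with $r-\lfloor s\rfloor$ terms. Cauchy's estimates give, on $I_J$,
\[
|\tilde p_2-p_2|\le\tfrac43e^{5s/2}4^{s-r}|p_2|\le2^{1-r}|p_2|,
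\]
where we used $4e^{5/2}<2^6$. Take $q_J=p_1\tilde p_2$.
\end{proof}

\subsection{Restricted norm and small ball}\label{s:random}

\begin{lemma}\label{lem:cond}
There is an absolute integer $\kappa$ such that, for every $\eps\in(0,1)$, Conditions~\ref{c:norm} and~\ref{c:small} hold with probability at least $1-e^{-c_\eps L}$ when $L\ge C_\eps(K+N)$.
\end{lemma}

\begin{proof}
The bound $\|A\|^2\le2L$ follows from \eqref{eq:gnorm}. For each set $T$ of size $j\ge1$, apply \eqref{eq:gnorm} to $A_T$ with $u=2j\log(eL/j)+\eps L$, and take a union bound. The failure probability is at most $2e^{-\eps L}\sum_{j\ge1}e^{-j}$. Since $j\log(eL/j)\le2\sqrt{jL}$ and we may assume $N\le\eps L$, Condition~\ref{c:norm} follows.

For Condition~\ref{c:small}(a), fix $r,h,q,v,z$. The variables $(Av)_l$ and $(Az)_l$ are independent. So $(Bh)_l(Az)_l-q_l(Av)_l$ is a centered complex Gaussian of variance at least $|(Bh)_l|^2$, and the event in (a) has probability at most $1/25$. After squaring, this event is a polynomial inequality of degree $4$ in at most $2(K+2N+L/\kappa)$ real parameters. These describe $h$, $v$, $z$, and the coefficients of all the $q_J$. Suppose that $K+2N\le L/\kappa$, and apply Lemma~\ref{lem:vc} with unit weights and $u=L/\kappa$. Uniformly in the parameters, the number of events that occur exceeds its mean by at most $CL/\sqrt\kappa$. We fix $\kappa$ so that this is at most $L/200$, and take a union bound over $r\le K$.

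For (b), condition on $Av$. The expression in (b) is then Gaussian with variance $V=|(Av)_l|^2+|(Av)_{l+1}|^2$, and $\E V^{-1}=1$. So each pair is counted with probability at most $1/25$. Different pairs are independent, and Lemma~\ref{lem:vc} bounds the count by $L/50+L/200=L/40$.
\end{proof}

\subsection{Initialization}\label{s:init}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
Let $s>0$ be small. Assume Conditions~\ref{c:norm} and~\ref{c:small} with $\eps=s$, and let $K\le s^2L$. By Lemma~\ref{lem:eta} we may assume that $\eta_*\le s^{3/2}$. Write $g=Ax_0$. For a pair $J=\{l,l+1\}$ put $m_J=\max\{|y_l|,|y_{l+1}|,\lambda\}$. Call $J$ \emph{good} if
\[
|\beta_{l+1}-\beta_l|\le s\min\{|\beta_l|,|\beta_{l+1}|\}\qquad\text{and}\qquad|e_l|,|e_{l+1}|\le s\lambda.
\]
Apply Lemma~\ref{lem:factor} with $k=2$. Since $s<1$, the factor $p_1$ is constant. So $|\log(\beta_{l+1}/\beta_l)|\le s/2$ for all but $CK/s$ pairs. The number of pairs that are not good is thus at most $CK/s+\eta_*^2L/s^2\le CsL$.

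For $a=Az$ we have
\[
m_JQ_Jz=\beta_l(g_{l+1}a_l-g_la_{l+1})+(\beta_{l+1}-\beta_l)g_{l+1}a_l+e_{l+1}a_l-e_la_{l+1}.
\]
On a good pair, $|(\beta_{l+1}-\beta_l)g_{l+1}|\le s|y_{l+1}-e_{l+1}|\le2sm_J$. Hence
\begin{equation}\label{eq:pair}
\Big|Q_Jz-\frac{\beta_l}{m_J}(g_{l+1}a_l-g_la_{l+1})\Big|\le3s(|a_l|+|a_{l+1}|).
\end{equation}
For $z=x_0$ the bracket vanishes. On the remaining pairs we use $|Q_Jz|^2\le2\|A_Jz\|^2$ and Condition~\ref{c:norm}. Together these give $\|Qx_0\|^2\le C\sqrt s\,L$.

Now let $z\perp x_0$ be a unit vector. At least $L/6-1/2$ pairs contain a row with $|y_j|\ge\lambda$. Remove the pairs that are not good (at most $L/100$), those on which $|g|$ or $|a|$ exceeds $10$ (at most $L/25$), and those counted in Condition~\ref{c:small}(b) (at most $L/40$). At least $L/12$ pairs remain. On each of them $m_J=|y_j|\le10|\beta_j|+sm_J$ for some $j\in J$, so $|\beta_l|\ge m_J/20$. Then \eqref{eq:pair} gives $|Q_Jz|\ge1/100-60s\ge1/200$. Thus $\|Qz\|\ge c\sqrt L\|z\|$ for all $z\perp x_0$.

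Write $v_0=\alpha x_0+z$ with $z\perp x_0$. Since $\|Qv_0\|\le\|Qx_0\|$, we get
\[
c\sqrt L\|z\|\le\|Qz\|\le2\|Qx_0\|\le Cs^{1/4}\sqrt L.
\]
It remains to take $s=c\delta^4$. Note also that $\|Q\|^2\le4L$, which gives the relative gap used in Remark~2.
\end{proof}

\section{Gaussian noise}\label{s:gauss}

By homogeneity, let $\|h_0\|=\|x_0\|=1$. Put $\tau^2=\sigma^2/L$ and $\eps=\sqrt{m/n}=C_1^{-1/2}$, which we may take as small as we wish. The hypothesis of Theorem~\ref{thm:gauss} says that
\begin{equation}\label{eq:flat}
\|\beta\|_\infty^2+\tau^2\le1/n.
\end{equation}
In particular, $\tau\sqrt m\le\eps$ and $K/L\le\eps^2$. The proof of \eqref{eq:g1} uses fewer than twenty random events. By adjusting absolute constants, we let each of them fail with probability at most $e^{-m}/20$.

We also need
\begin{equation}\label{eq:split}
\|(B^{(i)})^*B^{(i)}-\tfrac14I\|\le CK/L\qquad(i=1,\dots,4).
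\end{equation}
To see this, let $a=Bh$ with $\|h\|=1$. Parseval's identity gives $\sum_l|a_{l+1}-a_l|^2\le(2\pi K/L)^2$, and so $\sum_l\big||a_{l+1}|^2-|a_l|^2\big|\le4\pi K/L$. Also $|a_l|^2\le K/L$. Hence the energies of $a$ on the four residue classes differ by $O(K/L)$, which is \eqref{eq:split}.

\subsection{Key estimates and the proof of Theorem~\ref{thm:gauss}}

The two lemmas below are proved in Sections~\ref{s:glem} and~\ref{s:ginit}. In the first, all quantities are restricted to the third class of rows.

\begin{lemma}\label{lem:four}
Let $\gamma=\langle\psi,\beta\rangle$. With probability at least $1-e^{-m}$, we have $|\gamma|\ge1/6$ and
\begin{enumerate}
\item[(a)] $\|A^*\diag(\bar\psi\odot\beta)A-\gamma I\|\le C\eps$ and $\|\diag(\psi)A\|\le2$;
\item[(b)] $\|A^*(\bar\psi\odot e)\|\le C\tau\sqrt m$;
\item[(c)] $\|P_v(\beta\odot Az)\|\le C\eps^{1/4}$ for all orthonormal $v,z$;
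\item[(d)] $\|P_ve\|\le C\tau\sqrt m$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:eig}
Let $L\ge20K$, and let $T$ be a set of rows with $B_T^*B_T\succeq I/5$. Let $G=B_T^*\diag(|g|^2)B_T$, where $g$ is a standard complex Gaussian vector. With $c_0=e^{-20}/10$,
\[
\E\sum_{i:\,\lambda_i(G)<c_0}\frac1{\lambda_i(G)}\le CKe^{-L/K}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Work first on the third class of rows. Let $v=v_t$, and write $x_0=\alpha v+z$ with $z\perp v$. By Lemma~\ref{lem:four}(a) and (b),
\[
\langle\psi\odot Av,y\rangle=v^*A^*(\bar\psi\odot y)=\gamma\alpha+\xi,\qquad|\xi|\le C\eps.
\]
The vector $\beta\odot Av$ lies in the range of $P_v$, so $(I-P_v)y=(I-P_v)(\beta\odot Az+e)$. All four parts of the lemma now give
\[
A^*\big(\bar\psi\odot(I-P_v)y\big)=\gamma z+\Delta,\qquad\|\Delta\|\le C\eps^{1/4}\|z\|+C\tau\sqrt m.
\]
Thus $v_{t+1}$ is proportional to $\gamma x_0+\xi v+\Delta$. For small $\eps$ this vector has norm at least $1/8$. Its component orthogonal to $x_0$ has norm at most $|\xi|\|z\|+\|\Delta\|$. Hence
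\[
\sin\angle(v_{t+1},x_0)\le\tfrac12\sin\angle(v_t,x_0)+C\tau\sqrt m,
\]
and \eqref{eq:g1} follows.

For \eqref{eq:g2}, condition on the first three classes and work on the fourth. Then $v_t$ and $z$ are fixed, and $g=Av_t$ is independent of $\beta\odot Az+e$. The latter vector has independent centered Gaussian entries of variance at most $s^2=\|z\|^2/n+\tau^2$. By \eqref{eq:ls}, given $g$, the error $u_t-\alpha h_0$ is a centered Gaussian vector with covariance at most $s^2G^{-1}$, where $G$ is as in Lemma~\ref{lem:eig}.

Split this error according to whether the eigenvalues of $G$ are at least $c_0$ or less than $c_0$. The first part has norm at most $Cs\sqrt m$ with probability at least $1-e^{-m}$. The second has mean square at most $Cs^2Ke^{-L/K}$, so its norm is at most $Cs\sqrt K$ with probability at least $1-e^{-L/K}$. Since $s\sqrt m\le\|z\|+\tau\sqrt m$, the bounds \eqref{eq:ls} and \eqref{eq:g1} give \eqref{eq:g2}.
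\end{proof}

\subsection{Supporting lemmata}\label{s:glem}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
The bound on $\gamma$ is proved in Section~\ref{s:ginit}. The vector $\psi$ is independent of the third class of rows, so we treat it as fixed. It satisfies $\|\psi\|\le1$ and $\|\psi\|_\infty^2\le1/n$.

(a) Each of the vectors $\bar\psi\odot\beta$, $|\psi|^2$, and $|\beta|^2$ has $\ell_1$ norm at most $1$ and $\ell_\infty$ norm at most $1/n$. Applying \eqref{eq:bern} to them gives (a), and also
\begin{equation}\label{eq:up}
\|\beta\odot Az\|^2\le\|\beta\|^2+C\eps\qquad\text{for all unit vectors }z.
\end{equation}

(b) Given $A$ satisfying (a), the vector $A^*(\bar\psi\odot e)\in\CC^N$ is Gaussian with covariance at most $4\tau^2I$.

(c) For $h\in\CC^K$ and orthonormal $v,z$, put $X_l=|\beta_l(Az)_l-(Bh)_l(Av)_l|^2$. This variable is exponential with mean at least $|\beta_l|^2$. Apply Lemma~\ref{lem:vc} with weights $\pi_l=|\beta_l|^2$, for which $\|\pi\|\le n^{-1/2}$. Uniformly in $h,v,z$ and $s\ge0$, it gives
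\[
\sum_l|\beta_l|^2\,\mathbf 1\{X_l>s|\beta_l|^2\}\ge\|\beta\|^2e^{-s}-C\eps.
\]
Integrating over $0\le s\le\log(1/\eps)$ yields $\sum_lX_l\ge\|\beta\|^2-C\sqrt\eps$. The minimum of $\sum_lX_l$ over $h$ is $\|(I-P_v)(\beta\odot Az)\|^2$. Subtracting this from \eqref{eq:up} proves (c).

(d) We use tensor powers, following \cite{Bar}. Condition on $A$, and let $V\subset(\CC^{L'})^{\otimes m}$ be the span of all $(Bh\odot Av)^{\otimes m}$, where $L'$ is the number of rows in the class. Such a tensor is a fixed linear image of $h^{\otimes m}\otimes v^{\otimes m}$. Therefore
\[
\dim V\le\binom{K+m-1}m\binom{N+m-1}m\le8^m.
\]
Let $\Gamma=\sup_v\|P_ve\|$. This is the supremum of $|\langle a,e\rangle|$ over unit vectors of the form $a=Bh\odot Av$. So $\Gamma^m$ is at most the norm of the projection of $e^{\otimes m}$ onto $V$. Every symmetric tensor $W$ satisfies $\E|\langle W,e^{\otimes m}\rangle|^2=m!\,\tau^{2m}\|W\|^2$. Summing over an orthonormal basis of $V$ gives $\E\Gamma^{2m}\le(8m\tau^2)^m$, and Markov's inequality finishes the proof.
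\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
Let $R=K/L$ and $b_l=B_l^*$, so that $\|b_l\|^2=R$. For $s\in(0,1)$ put
\[
Z_s=\sum_{l\in T}\mathbf 1\{|g_l|^2<s\}\,b_lb_l^*.
\]
Then $G\succeq s(I/5-Z_s)$. So the number $n_s$ of eigenvalues of $G$ below $s/10$ is at most the number of eigenvalues of $Z_s$ above $1/10$. Since $\Pr(|g_l|^2<s)\le s$, the bound \eqref{eq:tropp} gives, for every $\vartheta>0$,
\[
\E n_s\le e^{-\vartheta/10}\,\E\Tr e^{\vartheta Z_s}\le Ke^{-\vartheta/10}\exp\big(s(e^{\vartheta R}-1)/R\big).
\]
Choosing $e^{\vartheta R}=1/s$ yields $\E n_s\le K(e^{10}s)^{L/(10K)}$. For $s=e^{-20}2^{-j}$ this is at most $Ke^{-L/K}4^{-j}$. An eigenvalue in $[c_02^{-j-1},c_02^{-j})$ contributes at most $2^{j+1}/c_0$ to the sum, and $G$ is almost surely invertible. Summing over $j\ge0$ proves the lemma.
\end{proof}

\subsection{Initialization}\label{s:ginit}

It remains to show that $|\gamma|\ge1/6$. On the first class of rows, let $M=B^\top\diag(\overline{\ph y})A$ and $P=I-x_0x_0^*$. The matrix $AP$ is independent of $y$, and $B^\top\diag(\overline{\ph y})$ is a contraction with $K$ rows. So $\|MP\|\le C\sqrt m$ by rotation invariance and \eqref{eq:gnorm}. On the other hand,
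\[
h_0^\top Mx_0=\sum_l\beta_l(Ax_0)_l\,\overline{\ph y_l}.
\]
The summands are independent, with sub-Gaussian norms at most $C|\beta_l|$. A summand with $\beta_l\ne0$ has mean
\[
\frac{|\beta_l|^2}{|\beta_l|^2+\tau^2}\,\E|y_l|
=\frac{\sqrt\pi}2\,\frac{|\beta_l|^2}{\sqrt{|\beta_l|^2+\tau^2}}
\ge\frac{\sqrt{\pi n}}2|\beta_l|^2,
\]
by \eqref{eq:flat}. With \eqref{eq:split} this gives $\|M\|\ge\sqrt n/6-C\sqrt m$. Hence $\sin\angle(v_0,x_0)\le\|MP\|/\|M\|\le C\eps$.

On the second class, condition on $v_0$ and let $\alpha=v_0^*x_0$. The entries of $y\odot\overline{\ph(Av_0)}$ are independent, with means $\frac{\sqrt\pi}2\alpha\beta_l$ and sub-Gaussian norms at most $C/\sqrt n$. A net argument on the sphere of $\CC^K$, together with \eqref{eq:split}, gives $\|\tilde u-\frac{\sqrt\pi}8\alpha h_0\|\le C\eps$. So $\tilde u/\|\tilde u\|$ lies within $C\eps$ of $\ph(\alpha)h_0$.

Projection onto the disc of radius $n^{-1/2}$ is $1$-Lipschitz, and it fixes every $\ph(\alpha)\beta_l$. Therefore $\|\psi-\ph(\alpha)\beta^{(3)}\|\le C\eps$. By \eqref{eq:split}, $|\gamma|\ge\|\beta^{(3)}\|^2-C\eps\ge1/6$. \qed

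\section{Appendix}

\subsection{A weighted uniform law}

\begin{lemma}\label{lem:vc}
Let $F_1,F_2,\dots$ be finitely many independent random real polynomials of degree at most $4$ on $\mathbb R^d$, and let $\pi_i\ge0$. With probability at least $1-e^{-u}$,
\[
\sup_{a\in\mathbb R^d}\Big|\sum_i\pi_i\big(\mathbf 1\{F_i(a)>0\}-\Pr(F_i(a)>0)\big)\Big|\le C\|\pi\|\sqrt{d+u}.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~2.2]{GJ}, a family of sets defined by one polynomial inequality of bounded degree with $d$ real parameters has VC dimension at most $Cd$. For every realization, this applies to the sets $\{i:F_i(a)>0\}$. Their indicators therefore have covering numbers at most $(2/s)^{Cd}$ at scale $s\in(0,1)$ in $L^2$ of any probability measure \cite[Theorem~8.3.18]{Ver}. Use the measure proportional to $\pi_i^2$. Symmetrization and Dudley's inequality then bound the mean of the supremum by $C\|\pi\|\sqrt d$. Changing $F_i$ changes the supremum by at most $\pi_i$, so the bounded differences inequality gives the result. (The level sets of the supremum are projections of Borel sets, so it is measurable for the completed measure.)
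\end{proof}

\subsection{Some useful facts}

If $W$ is a $j\times N$ standard complex Gaussian matrix, then with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:gnorm}
\|W\|\le\sqrt j+C(\sqrt N+\sqrt u).
\end{equation}
For a fixed $a\in\CC^j$, Bernstein's inequality and a net argument give, with the same probability,
\begin{equation}\label{eq:bern}
\Big\|W^*\diag(a)W-\Big(\sum_la_l\Big)I\Big\|\le C\big(\|a\|\sqrt{N+u}+\|a\|_\infty(N+u)\big).
\end{equation}
See \cite[Chapters 2 and 4]{Ver}. Finally, independent bounded random Hermitian matrices $X_l$ satisfy \cite[Lemma~3.4]{Tro}
\begin{equation}\label{eq:tropp}
\E\Tr\exp\Big(\sum_lX_l\Big)\le\Tr\exp\Big(\sum_l\log\E e^{X_l}\Big).
\end{equation}

\end{document}
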